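\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\minit}{m_{\mathrm{in}}}
\newcommand{\lh}{\mathsf{h}}
\newcommand{\lH}{\mathsf{H}}
\newcommand{\lv}{\mathsf{v}}
\newcommand{\lV}{\mathsf{V}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lO}{\mathsf{O}}
\DeclareMathOperator{\wt}{wt}
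\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\BL}{BL}

\title[Broken lines and compatible pairs via bracket matching]
{Broken lines and compatible pairs\\ via bracket matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A greedy element of a rank-$2$ cluster algebra is a sum over compatible pairs on a Dyck path, and also a sum over broken lines in a scattering diagram. Burcroff and Lee matched the two sums, with their quantum weights, in type $A_2$ and in Kronecker type. In the other skew-symmetric types they matched the positive compatible pairs of a cluster monomial with its broken lines of negative angular momentum.

We give a short proof of both theorems. A compatible pair and its mutation determine the same word of brackets. In terms of this word they satisfy the same compatibility condition, and their weights are given by the same formula. Mutation then amounts to moving marks from opening brackets to closing brackets. The same move carries every Kronecker cluster monomial across the central wall.
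\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

Every cluster variable in a \emph{cluster algebra} of Fomin and Zelevinsky \cite{FZ} is a Laurent polynomial in the initial variables. The positivity of its coefficients was established by Lee--Schiffler \cite{LS} in the skew-symmetric case and by Gross--Hacking--Keel--Kontsevich \cite{GHKK} in geometric type. Each proof comes with its own family of combinatorial objects, and this paper concerns the passage from one family to the other in rank $2$.

The first family consists of the \emph{compatible pairs} $(S_1,S_2)$ of edge sets on a maximal Dyck path $\calP(\ell,h)$. Lee, Li, and Zelevinsky \cite{LLZ} showed that they enumerate the terms of the \emph{greedy basis} element with denominator vector $(\ell,h)$. The second consists of the \emph{broken lines} with initial exponent $(-\ell,-h)$, which enumerate the terms of a \emph{theta basis} element \cite{GHKK}.

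\begin{thm}[Cheung, Gross, Muller, Musiker, Rupel, Stella, and Williams \cite{CGM}]\label{thm: CGM}
In rank $2$, the greedy elements are exactly the theta functions.
\end{thm}

Their argument compares supports and gives no correspondence between individual terms. They therefore raised the following problem.

\begin{prob}[{\cite[Remark 5.6]{CGM}}]\label{prob: CGM}
Explain Theorem~\ref{thm: CGM} by a weighted bijection from compatible pairs to broken lines.
\end{prob}

The problem has a refinement for the \emph{quantum cluster algebra} $\calA_q(r,r)$ of Berenstein and Zelevinsky \cite{BZ}, whose initial variables satisfy $X_1X_2=q^2X_2X_1$. Quantum greedy and theta bases were constructed in \cite{LLRZ} and \cite{DM}, and Tang \cite{Tang} has recently used quantum scattering diagrams and a comparison of supports to prove positivity for the former. Rupel \cite{Rup} expanded quantum cluster variables by attaching a power $q^{\wt(S_1,S_2)}$ to each compatible pair. Following Burcroff and Lee \cite{BL}, we call a map $\varphi$ from compatible pairs to broken lines a \emph{$q$-weighted bijection} if it preserves exponents and, for every broken line $\gamma$, the sum of $q^{\wt}$ over $\varphi^{-1}(\gamma)$ is the quantum weight of $\gamma$.

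We give a simpler proof of the two main theorems of \cite{BL}.

\begin{thm}[{\cite[Theorem 1.3]{BL}}; see Section~\ref{subsec: conclusion}]\label{thm: tame}
Let $r\in\{1,2\}$ and $(\ell,h)\in\Z^2\setminus\{0\}$, and let $Q$ be a generic point of the first quadrant. There is an explicit $q$-weighted bijection from the compatible pairs on $\calP(\ell,h)$ to the broken lines with initial exponent $(-\ell,-h)$ and endpoint $Q$.
\end{thm}

A compatible pair on $\calP(\ell,h)$ is \emph{positive} if $r|S_2|\le\ell$. In the next statement the endpoint lies beside the positive $y$-axis, as made precise in Section~\ref{subsec: momentum}.

\begin{thm}[{\cite[Theorem 1.5]{BL}}; see Theorem~\ref{thm: cluster} and Lemma~\ref{lem: almost all}]\label{thm: wild}
Let $r\ge3$, and let $(\ell,h)$ be the denominator vector of a cluster monomial, with $\ell\ge h$ and $\ell>0$. There is an explicit $q$-weighted bijection from the positive compatible pairs on $\calP(\ell,h)$ to the broken lines of negative angular momentum with initial exponent $(-\ell,-h)$. The proportion of compatible pairs that are not positive is at most $2^{-h}$.
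\end{thm}

Setting $q=1$ recovers their contribution to Problem~\ref{prob: CGM}.

\begin{cor}
The bijection requested in Problem~\ref{prob: CGM} exists for $\calA(1,1)$ and $\calA(2,2)$, and for the positive compatible pairs of cluster monomials in every $\calA(r,r)$.
\end{cor}

We keep the plan of \cite{BL}, which is to mutate a pair repeatedly and split off one quantum binomial coefficient at each wall. The work lies in showing that a mutation respects compatibility and weights. In \cite{BL}, compatibility is deduced from the map $\theta$ of \cite[Lemma 3.5]{LLZ} through a comparison of shadows with cascades, and the weights are followed by inserting one edge at a time. Here we attach a single word of brackets to a pair and to its mutation. On both sides, compatibility is the inequality \eqref{eq: arc}, and an edge contributes to the weight according to the height of its bracket. Both assertions then follow at once. We use no lemma from \cite{BL} or \cite{LLZ}; the only inputs are the standard descriptions of the denominator vectors and of the walls. Cluster monomials are treated together with cluster variables throughout. This includes the crossing of the central Kronecker wall, which \cite{BL} carries out only for cluster variables.

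Several of our ingredients have earlier sources. Our arcs encode the shadows of \cite{LLZ}, our cyclic pairing is a form of their map $\theta$, and our level pairing does the job of the cascade of \cite{BL}. The encoding of pairs as words is from \cite{Bur}, and the view of a letter as a monomial underlies \cite{Rup}. Bracket matching itself is a classical device \cite{GK}. Like \cite{BL}, we leave open the broken lines that enter the dense region of the scattering diagram for $r\ge3$, whose classical wall functions have since been described by tight gradings \cite{BLM}.

Section~\ref{sec: prelim cp} recalls compatible pairs and their weights, and Section~\ref{sec: arcs} proves the mutation rule. Section~\ref{sec: prelim bl} recalls broken lines. The bijection is built for cluster monomials in Section~\ref{sec: cluster} and completed for the Kronecker algebra in Section~\ref{sec: kronecker}.

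\section{Preliminaries: Compatible Pairs}\label{sec: prelim cp}

Fix $r\ge1$. We write $[n]=\{1,\dots,n\}$ and $[t]_+=\max(t,0)$. For $u=(u_1,u_2)$ we put $u^*=(u_2,u_1)$ and $\det(u,u')=u_1u_2'-u_2u_1'$.

\subsection{Maximal Dyck Paths}
For $(\ell,h)\in\Z^2$, let $\calP(\ell,h)$ be the highest lattice path from $(0,0)$ to $([\ell]_+,[h]_+)$ that stays weakly below the segment joining these points. We regard it as a word in the steps $E$ and $N$, with horizontal edges $\eta_1,\eta_2,\dots$ and vertical edges $\nu_1,\nu_2,\dots$.

For $\ell,h>0$, the edge $\nu_j$ has abscissa $\lceil j\ell/h\rceil$ and the edge $\eta_{i+1}$ has height $\lfloor ih/\ell\rfloor$. Two rules follow. First, for $\ell\ge0$, $h>0$, and any integer $k$,
\begin{equation}\label{eq: paths}
\calP(\ell,h)=\prod_{j=1}^hE^{p_j}N\quad\Longrightarrow\quad\calP(h,kh-\ell)=\prod_{j=1}^hEN^{[k-p_j]_+}\,.
\end{equation}
Here each $p_j$ is $\lfloor\ell/h\rfloor$ or $\lceil\ell/h\rceil$. We call the displayed factors \emph{columns}. Second, for $\ell,h\ge0$, the substitutions $E\mapsto EN$ and $N\mapsto EN$ turn $\calP(\ell,h)$ into $\calP(\ell,h+\ell)$ and $\calP(\ell+h,h)$, respectively.

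Define vectors
\[
\rho_0=(0,1),\qquad\rho_1=(-1,0),\qquad\rho_{i+1}=r\rho_i-\rho_{i-1}\,,
\]
stopping at $\rho_3=(0,-1)$ when $r=1$. For $s\ge2$, let $C_s$ be the closed cone spanned by $-\rho_{s-1}$ and $-\rho_s$. We call $(\ell,h)$ a \emph{cluster vector} if it has a nonpositive entry or lies in some $C_s$ or $C_s^*$. These are the denominator vectors of cluster monomials \cite[Remark 1.9]{LLZ}. For $r=1$ every vector is a cluster vector. For $r=2$ the only exceptions are the vectors $(\ell,\ell)$ with $\ell>0$, and we refer to this as the \emph{diagonal case}. The map
\[
(\ell,h)\longmapsto(\ell',h')=(h,\;r[h]_+-\ell)
\]
takes $C_s$ to $C_{s-1}$ for $s\ge3$, takes cluster vectors to cluster vectors, and fixes $(\ell,\ell)$ in the diagonal case.

\subsection{Compatible Pairs}
Let $S_1$ be a set of horizontal edges and $S_2$ a set of vertical edges of a path. We call these edges \emph{marked}, and we record $(S_1,S_2)$ as a word $\omega$ by writing $\lH$ or $\lh$ for a marked or unmarked horizontal edge, and $\lV$ or $\lv$ for a marked or unmarked vertical edge. We identify the letters with the vectors
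\[
\lh=(-1,0),\qquad\lH=(-1,r),\qquad\lv=(0,-1),\qquad\lV=(r,-1)\,,
\]
and write $(x(\pi),y(\pi))$ for the sum of the letters of a word $\pi$. A \emph{factor} is a subword of consecutive letters. In this notation, \cite[Definition 1.10]{LLZ} reads as follows.

\begin{defn}\label{defn: compatible}
The word $\omega$ is \emph{compatible} if every factor $\lH\cdots\lV$ of $\omega\omega$ of length at most $|\omega|$ has a proper nonempty prefix with $y=0$ or a proper nonempty suffix with $x=0$.
\end{defn}

Let $\CP(\ell,h,a,b)$ be the set of compatible words on $\calP(\ell,h)$ with $|S_1|=a$ and $|S_2|=b$. Their \emph{exponent} is
\[
e(\omega)=(e_1,e_2)=(rb-\ell,\;ra-h)\,,
\]
which equals $(x(\omega),y(\omega))$ when $\ell,h\ge0$. The classical greedy element is $\sum_\omega x_1^{e_1}x_2^{e_2}$ \cite[Theorem 1.11]{LLZ}. A pair is positive when $e_1\le0$.

\begin{lem}\label{lem: almost all}
If $r\ge3$ and $(\ell,h)\in C_s$, then at most a proportion $2^{-h}$ of the compatible pairs on $\calP(\ell,h)$ are not positive.
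\end{lem}
\begin{proof}
We may assume $\ell<rh$, so that $s\ge3$ and all $p_j\le r$. Then no column of a compatible word contains both $\lH$ and $\lV$. A pair that is not positive has fewer than $h-\ell/r$ columns ending in $\lv$, and these contain at most $h'=rh-\ell$ horizontal edges. So there are at most $2^{h+h'}$ such pairs, while $2^\ell$ compatible pairs have $S_2=\emptyset$. By induction every $-\rho_i$ with $i\ge1$ has slope at most $1/2$, so $2h'\le h$. Hence $h+h'-\ell=(1-r)h+2h'\le-h$.
\end{proof}

\subsection{Quantum Weights as Determinants}
For a word $\omega=\omega_1\cdots\omega_L$, put $w(\omega)=\sum_{i<j}\det(\omega_i,\omega_j)$. Since
\[
w(\lh\lv)=w(\lH\lv)=w(\lh\lV)=1,\qquad w(\lH\lh)=w(\lv\lV)=r,\qquad w(\lV\lH)=r^2-1\,,
\]
this is Rupel's weight in the form given in \cite[Section 2.3]{BL}. We normalize it by $\wt(S_1,S_2)=w(S_1,S_2)-w(\emptyset,\emptyset)$; for a cluster variable, the constant subtracted is the shift $\ell+h-1$ in Rupel's formula. We use this weight for all cluster vectors. The diagonal case has its own weight, recalled in Section~\ref{subsec: diagonal}.

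Write $\omega_{<f}$ and $\omega_{>f}$ for the parts of $\omega$ before and after an edge $f$. Marking $f$ adds $u=(0,r)$ or $u=(r,0)$ to its letter, and so adds $\det(\omega_{<f}-\omega_{>f},u)$ to $w$, where a word stands for the sum of its letters. Marking the vertical edges first, or the horizontal edges first, we obtain
\begin{align}
\wt(\omega)&=r\sum_{\nu_j\in S_2}(2j-1-h)+r\sum_{\eta\in S_1}\big(x(\omega_{<\eta})-x(\omega_{>\eta})\big)\label{eq: wt1}\\
&=r\sum_{\eta_j\in S_1}(\ell+1-2j)+r\sum_{\nu\in S_2}\big(y(\omega_{>\nu})-y(\omega_{<\nu})\big)\,.\label{eq: wt2}
\end{align}

The \emph{transpose} of a word is obtained by reversing it and exchanging $\lh\leftrightarrow\lv$ and $\lH\leftrightarrow\lV$. Transposition maps $\CP(\ell,h,a,b)$ onto $\CP(h,\ell,b,a)$. It preserves $\wt$, because each of the two operations negates every determinant.

\section{Obstructions and Arcs in Compatible Pairs}\label{sec: arcs}

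We first restate compatibility so that it looks the same before and after mutation. We then define the mutation.

\subsection{Obstructions}

\begin{defn}
An \emph{obstruction} is a nonempty word in which every prefix has $y\ge0$ and every suffix has $x\ge0$. A word is \emph{admissible} if none of its factors is an obstruction.
\end{defn}

\begin{lem}\label{lem: obstruction}
A word $\omega$ on $\calP(\ell,h)$ is compatible if and only if $\omega\omega$ is admissible. If it is compatible and nonempty, then $e(\omega)$ has a negative entry.
\end{lem}
\begin{proof}
No letter has a coordinate below $-1$, so a factor violating Definition~\ref{defn: compatible} is an obstruction. Conversely, let $\pi$ be a shortest obstruction in $\omega\omega$. It has no proper nonempty prefix with $y=0$ or suffix with $x=0$, since deleting one would leave an obstruction. A single letter is not an obstruction, so $\pi=\lH\cdots\lV$. If $|\pi|>|\omega|$, then the prefix of length $|\pi|-|\omega|$ is also a suffix, hence a shorter obstruction. Thus $\pi$ violates Definition~\ref{defn: compatible}.

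The second claim is clear unless $\ell,h>0$. Suppose that $x(\omega),y(\omega)\ge0$. Among the prefixes of $\omega\omega$, the minimum of $y$ is then attained at some length less than $|\omega|$, and the maximum of $x$ at some length at least $|\omega|$. The letters between these two positions form an obstruction.
\end{proof}

The \emph{span} of a horizontal letter is the shortest factor that starts with it and has $x\ge0$, if there is one. It ends in $\lV$. Dually, the span of a vertical letter is the shortest factor that ends with it and has $y\ge0$.

\begin{lem}\label{lem: span}
A word is admissible if and only if all spans of horizontal letters have $y<0$, and also if and only if all spans of vertical letters have $x<0$.
\end{lem}
\begin{proof}
An obstruction starts with a horizontal letter and has $x\ge0$. The span of that letter is therefore one of its prefixes, and has $y\ge0$. Conversely, let $\pi$ be the span of a horizontal letter, with $y(\pi)\ge0$. Its proper prefixes have $x\le0$, so all its suffixes have $x\ge0$. Its shortest nonempty suffix with $y\ge0$ is then an obstruction. The second criterion follows by transposition.
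\end{proof}

\subsection{Arcs}\label{subsec: arcs}
Let $\sigma$ be a word in the \emph{steps} $D=-1$ and $U=+1$. Read $D$ as an opening bracket and $U$ as a closing bracket. An \emph{arc} of $\sigma$ is a pair of matched brackets.

Consider two paths
\[
\calP=\prod_{j=1}^hE^{p_j}N\qquad\text{and}\qquad\calP'=\prod_{j=1}^hEN^{[r-p_j]_+}\,,
\]
where either all $p_j\le r$ or all $p_j\ge r$. Fix $S\subseteq[h]$. We consider words $\omega$ on $\calP$ with $S_2=\{\nu_j:j\in S\}$, and words $\omega'$ on $\calP'$ with $S_1'=\{\eta_j:j\notin S\}$. The following edges are \emph{blocked}: the last $\min(p_j,r)$ horizontal edges in each column $j\in S$ of $\calP$, and all vertical edges in each column $j\notin S$ of $\calP'$.

Form a word $\sigma=\sigma(S)$ column by column, writing $D$ for each unblocked horizontal edge of $\calP$ and $U$ for each unblocked vertical edge of $\calP'$. Thus $\omega$ marks some of the $D$'s and $\omega'$ marks some of the $U$'s. When $p_j\le r$, column $j$ looks as follows, with the blocked edges underlined.
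\[
\begin{array}{c|ccc}
&\omega&\omega'&\sigma\\\hline
j\in S&\underline{E}^{\,p_j}\,\lV&\lh\,N^{r-p_j}&U^{r-p_j}\\
j\notin S&E^{p_j}\,\lv&\lH\,\underline{N}^{\,r-p_j}&D^{p_j}
\end{array}
\]
In every case the steps of a column have one sign, and their sum is the value of $x$ on that column of $\omega$. When $p_j\le r$, it is also the value of $-y$ on that column of $\omega'$.

\begin{prop}\label{prop: arcs}
Each of the words $\omega$ and $\omega'$ is admissible if and only if it marks no blocked edge and every arc of $\sigma$, running from column $i$ to column $j$, satisfies
\begin{equation}\label{eq: arc}
r\cdot\#\{\text{steps on or inside the arc that the word marks}\}\le j-i\,.
\end{equation}
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem: span} to the horizontal letters of $\omega$. The span of a blocked edge is the rest of its column. These spans all have $y<0$ exactly when no blocked edge is marked, which we now assume.

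The factor from an unblocked edge $\eta$ to the end of column $j$ has $x$ equal to the sum of $\sigma$ from the step $\eta$ through column $j$. Hence $\eta$ has a span exactly when it opens an arc. If that arc runs from column $i$ to column $j$, the span stops at the end of column $j$. It then contains $j-i+1$ vertical letters, and its letters $\lH$ are the marked steps on or inside the arc. So the condition $y<0$ is \eqref{eq: arc}.

If all $p_j\ge r$, then $\omega'$ has no vertical letters and $\sigma$ has no arcs. Otherwise we read $\omega'$ from right to left in the same way. The spans of blocked edges all have $x<0$ exactly when no blocked edge is marked. An unblocked vertical edge has a span exactly when it closes an arc, and the span then starts at the beginning of column $i$. It contains $j-i+1$ horizontal letters, and its letters $\lV$ are the marked steps on or inside the arc. So the condition $x<0$ is again \eqref{eq: arc}.
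\end{proof}

Call $\omega$ and $\omega'$ \emph{partners} if they mark no blocked edge and the two ends of each arc are both marked or both unmarked. By Proposition~\ref{prop: arcs}, \emph{a partner of an admissible word is admissible}.

\begin{cor}\label{cor: concatenation}
Take admissible words on maximal Dyck paths whose vectors all lie in one cone $C_s$, or all in one cone $C_s^*$. Then their concatenation is admissible. In particular, for a cluster vector, a word is compatible if and only if it is admissible.
\end{cor}
\begin{proof}
By transposition we need only treat $C_s$. If $s=2$, every vertical edge is immediately preceded by $r$ horizontal edges of its own path. Only these horizontal edges can have spans, and each such span lies within one of the given words, so Lemma~\ref{lem: span} applies.

If $s\ge3$, then all $p_j\le r$. Choose a partner of the concatenation. By \eqref{eq: paths} it is a concatenation of words on paths with vectors in $C_{s-1}$. An arc of a factor of $\sigma$ is an arc of $\sigma$, so these words are partners of the given ones, and are admissible. By induction their concatenation is admissible, and hence so is the original one. The last claim follows from Lemma~\ref{lem: obstruction}, and is trivial for a vector with a nonpositive entry.
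\end{proof}

The last claim is an observation that \cite{BL} takes from work of Rupel.

\subsection{Mutation}
Suppose that a word $\sigma$ in $D$ and $U$ has sum $-n\le0$. The steps that belong to no arc spell $U^kD^{k+n}$ for some $k$. We extend the arcs to a pairing of all the $U$'s in two ways. The \emph{level pairing} matches $U^k$ with the first $k$ of these $D$'s, in nested fashion. The \emph{cyclic pairing} matches $U^k$ with the last $k$ of them, as the arcs of $\sigma\sigma$ do. In either case, the remaining $n$ steps are \emph{free}.

The \emph{charge} $\chi$ of a step is the sum of the steps before it minus the sum of the steps after it. In the level pairing, two paired steps are opposite and enclose a word of sum zero, and the free steps cut $\sigma$ into words of sum zero. Therefore, for the level pairing,
\begin{equation}\label{eq: charge}
\text{paired steps have equal charge, and the $c$-th free step has charge $n+1-2c$.}
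\end{equation}

\begin{defn}\label{defn: mutation}
Let $\ell>0$, and let $(\ell,h)$ be a cluster vector or belong to the diagonal case. Let $\omega$ be a compatible word on $\calP(\ell,h)$ with $e_1(\omega)=-n\le0$. Its \emph{mutation} $(\omega',J)$ consists of a word on $\calP(\ell',h')$ and a subset of $[n]$.

If $h\le0$, then $\omega'$ is empty and $J=\{c:\eta_c\in S_1\}$. If $h>0$, let $S=\{j:\nu_j\in S_2\}$, so that $\sigma(S)$ has sum $-n$. Give it the level pairing for a cluster vector, and the cyclic pairing in the diagonal case. Then $\omega'$ marks the edges $\eta_j$ with $j\notin S$ and the $U$'s that are paired with marked $D$'s. The set $J$ consists of those $c$ for which the $c$-th free step is marked.
\end{defn}

\begin{prop}\label{prop: mutation}
For each $n\ge0$, mutation is a bijection from the compatible words on $\calP(\ell,h)$ with $e_1=-n$ to the pairs $(\omega',J)$ in which $\omega'$ is a compatible word on $\calP(\ell',h')$ with $e_2=n$ and $J\subseteq[n]$. It satisfies $e_1(\omega')=e_2(\omega)-r|J|$ and, for a cluster vector,
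\begin{equation}\label{eq: recursion}
\wt(\omega)=\wt(\omega')+r\sum_{c\in J}(n+1-2c)\,.
\end{equation}
\end{prop}
\begin{proof}
For $h\le0$ this is immediate from \eqref{eq: wt2}, so let $h>0$. The exponents are as stated because $|S_1'|=h-|S_2|$ and $|S_2'|=|S_1|-|J|$. For fixed $S$, a marking of the $D$'s is equivalent to a marking of the $U$'s together with a set $J$. For a cluster vector, $\omega$ and $\omega'$ are partners. In the diagonal case, $\omega\omega$ and $\omega'\omega'$ are partners. By Corollary~\ref{cor: concatenation} and Lemma~\ref{lem: obstruction}, respectively, $\omega$ is compatible if and only if $\omega'$ is.

Now compare \eqref{eq: wt1} for $\omega$ with \eqref{eq: wt2} for $\omega'$. The first sums agree, since $\sum_{j=1}^h(2j-1-h)=0$. The second sums are the total charges of the marked $D$'s and of the marked $U$'s. So \eqref{eq: recursion} follows from \eqref{eq: charge}.
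\end{proof}

\section{Preliminaries: Scattering Diagrams and Broken Lines}\label{sec: prelim bl}

\subsection{Walls and Broken Lines}
As in \cite{BL}, let $\frakD_r$ be the consistent scattering diagram generated by the coordinate axes with the functions $1+x_1^r$ and $1+x_2^r$. We use the following standard description; see \cite[Sections 3 and 4]{CGM} and \cite{Rea}. All walls other than the axes are rays in the third quadrant. The vectors $\rho_i$ and $\rho_i^*$ are the primitive generators of the \emph{cluster rays}. No wall lies between $\rho_i$ and $\rho_{i+1}$, or between $\rho_i^*$ and $\rho_{i+1}^*$. For $r=1$ there are no further walls. For $r=2$ there is exactly one, the \emph{central ray} generated by $-\delta$, where $\delta=(1,1)$.

If $\tau$ is the primitive generator of a ray of $\frakD_r$, let $|\tau|$ be whichever of $\pm\tau$ has nonnegative entries.

\begin{defn}\label{defn: broken line}
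A \emph{broken line} is a path in $\R^2\setminus\{0\}$ with finitely many linear pieces that comes from infinity and ends at a point $Q$ off the walls. Each piece has velocity $-m$ for a nonzero $m\in\Z^2$, its \emph{exponent}. The exponent changes only where the path crosses a ray $\tau$, and then from $m$ to $m+rk|\tau|$ for some \emph{multiplicity} $k\ge0$. With $n=|\det(\tau,m)|$, the weight of the crossing is the coefficient of $z^k$ in
\begin{align}
&\prod_{c=1}^n\big(1+q^{r(n+1-2c)}z\big)=\sum_k\binom nk_{q^r}z^k&&\text{at a cluster ray,}\label{eq: cluster wall}\\
&\prod_{c=1}^n\frac1{(1-q^{2(n+1-2c)-2}z)(1-q^{2(n+1-2c)+2}z)}&&\text{at the central ray,}\label{eq: central wall}
\end{align}
and it is required to be nonzero. The \emph{quantum weight} of the broken line is the product of the weights of its crossings. No other kind of wall will be crossed in this paper.
\end{defn}

\begin{rem}
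These are the weights of the quantum scattering diagram \cite{DM}, in which a cluster ray carries one quantum dilogarithm and the central ray carries two inverse ones \cite{DGS}. The bar-invariant binomial in \eqref{eq: cluster wall}, whose exponents advance in steps of $2r$, is written with the subscript $q^{2r}$ in \cite{BL}. The scale is fixed by the words $\lH\lh$ and $\lh\lH$, of weights $r$ and $-r$. At the central ray, \cite{BL} displays the $n$-th power of the series for $n=1$ and uses only $n=1$. For larger $n$ the factors of that power must be shifted as in \eqref{eq: central wall}.
\end{rem}

\subsection{Angular Momentum}\label{subsec: momentum}
Fix $a,b\ge0$, and put
\[
\minit=(-\ell,-h),\qquad m=(m_1,m_2)=(rb-\ell,\;ra-h)\,.
\]
Let $\BL_Q(\ell,h,a,b)$ be the set of broken lines with initial exponent $\minit$, final exponent $m$, and endpoint $Q$. The determinant of position and exponent is constant along a broken line, since each of the two changes only by multiples of the other \cite[Lemma 5.3]{CGM}. Its negative, $-\det(Q,m)$, is the \emph{angular momentum}.

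Suppose $\ell>0$ and $m_1\le0$. We call $Q$ \emph{suitable} if $\det(Q,m)>0$ and $Q$ lies in the open first quadrant when $m_1<0$, and in the open second quadrant when $m_1=0$. Every point just right of the positive $y$-axis is suitable for all $m$ with $m_1<0$. By Lemma~\ref{lem: obstruction}, every point just left of it is suitable for the exponents of all the remaining positive pairs.

\begin{rem}
The positive pairs with $rb=\ell$ need this convention, which is not spelled out in \cite{BL}. Their broken lines end by moving straight up, so they have negative angular momentum only when they end to the left of the axis. Theorem~\ref{thm: tame} does not use the convention.
\end{rem}

Turn counterclockwise from a suitable $Q$ to $\minit$, and list the primitive generators of the rays passed strictly in between. A ray $\tau$ for which the first entry of $r|\tau|$ exceeds $\ell$ may be left out, since no line of $\BL_Q(\ell,h,a,b)$ can bend there. Suppose that the resulting list $\tau_0,\dots,\tau_{t-1}$ is finite.

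\begin{lem}\label{lem: broken lines}
The lines of $\BL_Q(\ell,h,a,b)$ correspond bijectively to the sequences $m=m^{(0)},m^{(1)},\dots,m^{(t)}=\minit$ such that
\[
m^{(i)}=m^{(i+1)}+rk_i|\tau_i|\qquad\text{and}\qquad n_i=\det(\tau_i,m^{(i)})>0
\]
for integers $k_i\ge0$, with $k_i\le n_i$ at cluster rays.
\end{lem}
\begin{proof}
Such a line turns clockwise about the origin. Its exponents only increase and $m_1\le0$, so it never moves left and cannot cross the negative $y$-axis. It therefore crosses $\tau_{t-1},\dots,\tau_0$ once each, and conservation of angular momentum places the crossings at $P_i=\det(Q,m)\,\tau_i/n_i$. In particular $n_i>0$.

Conversely, given a sequence, define $P_i$ by this formula and put $P_{-1}=Q$. Then $\det(P_{i-1},m^{(i)})=\det(P_i,m^{(i)})>0$ and $\det(P_{i-1},P_i)>0$. So $P_i-P_{i-1}$ is a positive multiple of $m^{(i)}$, and these points trace out the required line.
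\end{proof}

\section{A Bijection for Cluster Monomials}\label{sec: cluster}

We follow a broken line backwards from its endpoint and mutate once at each ray. Throughout, $\ell>0$ and $(\ell,h)$ is a cluster vector or belongs to the diagonal case.

\subsection{Crossing a Cluster Ray}
A \emph{chamber} is a pair $(\alpha,\beta)$ of generators of adjacent cluster rays with $\det(\alpha,\beta)=1$. We consider the chambers met on turning counterclockwise from the first quadrant $(\rho_0^*,\rho_0)$ to $\minit$. Such a chamber is \emph{last} if $\det(\beta,\minit)\le0$. Otherwise it is followed by $(\beta,\beta^+)$, where $\beta^+=-\alpha$ if $\beta=\rho_0$, and $\beta^+=r\beta-\alpha$ if not.

The \emph{words of a chamber} are the compatible words on
\[
\begin{cases}
\calP\big(\det(\beta,\minit),\,\det(\beta^+,\minit)\big)&\text{if the chamber is not last,}\\
\calP\big(\det(\beta,\minit),\,-\det(\alpha,\minit)\big)&\text{if it is last.}
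\end{cases}
\]
To each of them we attach the vector $m(\omega)=e_1(\omega)\,\alpha+e_2(\omega)\,\beta$. In the first quadrant the path is $\calP(\ell,h)$ and $m(\omega)=e(\omega)$. The parameters of consecutive paths are related by the map $(\ell,h)\mapsto(\ell',h')$. The only word of a last chamber is the empty word, which has weight $0$ and vector $\minit$.

\begin{lem}\label{lem: crossing}
Let $(\alpha,\beta)$ be a chamber that is not last, and let $n\ge0$. Mutation is a bijection from its words with $\det(\beta,m(\omega))=n$ to the pairs $(\omega',J)$ in which $\omega'$ is a word of the next chamber with $\det(\beta,m(\omega'))=n$ and $J\subseteq[n]$. Moreover,
\[
m(\omega)=m(\omega')+rk|\beta|\,,\qquad\text{where }k=\begin{cases}|J|&\text{if }\beta=\rho_0,\\ n-|J|&\text{otherwise.}\end{cases}
\]
If the next chamber is not last, then $\det(\beta^+,m(\omega'))>0$.
\end{lem}
\begin{proof}
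The three determinants in the statement are $-e_1(\omega)$, $e_2(\omega')$, and $-e_1(\omega')$. So the first claim is Proposition~\ref{prop: mutation}, and the last follows from Lemma~\ref{lem: obstruction}. Proposition~\ref{prop: mutation} also gives $m(\omega)-m(\omega')=r|J|\beta-n(\alpha+\beta^+)$, which is $rk|\beta|$.
\end{proof}

\subsection{Construction of the Bijection}

\begin{thm}\label{thm: cluster}
Let $\ell>0$, and suppose that $h\le0$ or that $(\ell,h)$ lies in some $C_s$. If $rb\le\ell$ and $Q$ is suitable, then repeated mutation defines a $q$-weighted bijection $\varphi:\CP(\ell,h,a,b)\to\BL_Q(\ell,h,a,b)$.
\end{thm}
\begin{proof}
By hypothesis, a last chamber is reached after finitely many rays. Suppose first that $rb<\ell$. Starting from $\omega^{(0)}=\omega$, let $(\omega^{(i+1)},J_i)$ be the mutation of $\omega^{(i)}$, and continue until the last chamber. By Lemma~\ref{lem: crossing}, every step is defined and the vectors $m(\omega^{(i)})$ satisfy the conditions of Lemma~\ref{lem: broken lines}. Let $\varphi(\omega)$ be the broken line with these exponents.

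Now fix a broken line $\gamma$, with data $n_i$ and $k_i$. Choose any sets $J_i\subseteq[n_i]$ with $|J_0|=k_0$ and $|J_i|=n_i-k_i$ for $i>0$. Applying Lemma~\ref{lem: crossing} backwards from the unique word of the last chamber, we find exactly one $\omega\in\varphi^{-1}(\gamma)$ that produces these sets. Since $\binom nk_{q^r}=\binom n{n-k}_{q^r}$, equations \eqref{eq: recursion} and \eqref{eq: cluster wall} give
\[
\sum_{\omega\in\varphi^{-1}(\gamma)}q^{\wt(\omega)}=\prod_i\sum_{J_i}q^{r\sum_{c\in J_i}(n_i+1-2c)}=\prod_i\binom{n_i}{k_i}_{q^r}\,,
\]
which is the quantum weight of $\gamma$.

If $rb=\ell$, the first mutation has $n=0$. It is then a bijection that preserves weights and vectors and takes us to the second quadrant, where $Q$ lies. The same argument applies from there.
\end{proof}

A broken line that ends in the first quadrant with $m_1\ge0$ and negative angular momentum has $m_2>0$. Traced backwards, it never leaves that quadrant, which is impossible for $\ell>0$. So Theorem~\ref{thm: cluster} accounts for all the lines in Theorem~\ref{thm: wild}, and together with Lemma~\ref{lem: almost all} it proves that theorem.

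\begin{exmp}
Let $r=3$ and $(\ell,h)=(21,8)$, so that $(p_j)=(3,3,2,3,3,2,3,2)$. The pair $S_1=\{\eta_2,\eta_{17}\}$, $S_2=\{\nu_2,\dots,\nu_6\}$ has weight $3$ by \eqref{eq: wt1}. Here $\sigma=DDDUUDDDDD$. The edge $\eta_2$ opens an arc from column $1$ to column $6$, and $\eta_{17}$ is the second free step. The successive mutations are as follows, with edges given by their indices.
\[
\begin{array}{c|ccccc}
\text{path}&S_1&S_2&n&J&k\\\hline
\calP(21,8)&\{2,17\}&\{2,3,4,5,6\}&6&\{2\}&1\\
\calP(8,3)&\{1,7,8\}&\{2\}&5&\{1,4,5\}&2\\
\calP(3,1)&\{1,3\}&\emptyset&3&\{1,3\}&1\\
\calP(1,0)&\{1\}&\emptyset&1&\{1\}&0
\end{array}
\]
The broken line has exponents $(-21,-8)$, $(-12,-5)$, $(-6,-5)$, $(-6,-2)$, and the four sets $J$ contribute $9-6+0+0=3$ to the weight.
\end{exmp}

\section{A Bijection for the Kronecker Theta Basis}\label{sec: kronecker}

Now let $r=2$, so that $\rho_i=-(i,i-1)$. Theorem~\ref{thm: cluster} covers $\ell>h$, and the following result covers the rest.

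\begin{thm}\label{thm: kronecker}
Let $r=2$ and $0<\ell\le h$. If $2b\le\ell$ and $Q$ is suitable, then there is an explicit $q$-weighted bijection $\varphi:\CP(\ell,h,a,b)\to\BL_Q(\ell,h,a,b)$.
\end{thm}

Put $K=2\ell+3$. In Lemma~\ref{lem: broken lines} we leave out the rays $\rho_i$ and $\rho_i^*$ with $i\ge K$. After $K$ mutations, a positive pair becomes a word of the \emph{near chamber} $(\rho_{K-1},\rho_K)$, where
\begin{equation}\label{eq: near}
m(\omega)=-\big(x(\omega)+y(\omega)\big)(K,K-1)+x(\omega)\,\delta\,.
\end{equation}
Mutation does not increase the entries of $m(\omega)$, so this word has $m_1(\omega)\le0$.

In an admissible word, each column $EN$ is one of $\lA=\lH\lv$, $\lB=\lh\lV$, and $\lO=\lh\lv$. On these, $x+y$ takes the values $0$, $0$, and $-2$. Note that $\lA\lB$ and $\lA\lV$ are obstructions.

\subsection{The Diagonal Case}\label{subsec: diagonal}
Let $\ell=h$, so that every chamber has the path $(EN)^\ell$. By \eqref{eq: near}, a word of the near chamber with $m_1\le0$ has no column $\lO$ and is not $\lB^\ell$. It avoids $\lA\lB$ cyclically, so it is $\lA^\ell$, whose vector is $\minit$.

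In this case the weight of a positive pair is \emph{defined} in \cite[Section 7.2]{BL} by the recursion \eqref{eq: recursion}, starting from $\wt(\lA^\ell)=0$. The proof of Theorem~\ref{thm: cluster} now applies unchanged, with $\lA^\ell$ in place of the word of the last chamber. This proves Theorem~\ref{thm: kronecker} for $\ell=h$. As in \cite{BL}, positive angular momentum is treated by reflection, so a pair with $\det(Q,e(\omega))<0$ is given the weight of its transpose.

\subsection{Crossing the Central Ray}
Let $d=h-\ell>0$, and write $\calP(\ell,d)=\prod_{c=1}^dE^{p_c}N$. The $p_c$ are nonnegative, have sum $\ell$, and differ by at most $1$. We must pass from the near chamber to the \emph{far chamber} $(\rho_K^*,\rho_{K-1}^*)$. By \eqref{eq: paths} and the substitution rule that follows it, their paths are
\begin{align*}
\calP\big(Kd+\ell,\,(K+1)d+\ell\big)&=\prod_{c=1}^d(EN)^{K+p_c}N\,,\\
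\calP\big((K-2)d-\ell,\,(K-3)d-\ell\big)&=\prod_{c=1}^dE(EN)^{K-3-p_c}\,.
\end{align*}
We call these factors \emph{blocks}. By Corollary~\ref{cor: concatenation}, a word of either chamber is an arbitrary concatenation of admissible words on its blocks.

\begin{lem}\label{lem: blocks}
Let $p\in\Z$ and $g=K+p\ge0$. The admissible words on $(EN)^gN$, with their vectors \eqref{eq: near}, are:
\begin{enumerate}
\item the word $\lB^g\lV$, with vector $(p+2,p+3)$ and weight $0$;
\item one word for each $i,j\ge0$ with $i+j\le g$, with vector $-(p,p+1)+2(i+j)\delta$ and weight $2(j-i)$;
\item words whose vector is entrywise at least $(2K-p,\,2K-p-3)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $o$ columns contain no mark, the vector is
\[
(2o-1)(K,K-1)+(2|S_2|-g)\,\delta\,.
\]
For $o\ge2$ this gives (3). Since $\lA\lB$ and $\lA\lV$ are obstructions, $o=0$ forces the word in (1), and $o=1$ forces one of the words
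\[
\lB^i\lA^{g-i}\lv\quad(j=0),\qquad\lB^i\lA^{g-i-j}\lO\lB^{j-1}\lV\quad(j\ge1)\,.
\]
These are all admissible by Lemma~\ref{lem: span}. Indeed, if the span of a horizontal letter contains an $\lH$, then it consists of whole columns including $\lO$, so it has $x+y<0$ and hence $y<0$. For the word in (1), both sums in \eqref{eq: wt1} vanish. For $o=1$ they are $(j-i)(g+1-i-j)$ and $(i-j)(g-i-j)$.
\end{proof}

The lemma describes the $c$-th near block when $p=p_c$. The $c$-th far block is the transpose of the block with $p=-p_c-3$. Transposing a word and reading it in the far chamber preserves its weight and exchanges the entries of its vector.

In both chambers, then, the $c$-th block contributes at least $-p_c$ to $m_1(\omega)$. If $m_1(\omega)\le0$, no block exceeds this bound by more than $\ell$. This rules out case (3), and it makes the condition $i+j\le g$ automatic, since $g\ge\ell$. The remaining possibilities for the $c$-th block are as follows, where a \emph{label} is a pair $(i_c,j_c)\in\Z_{\ge0}^2$.
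\[
\begin{array}{c|ccc}
\text{type }\sigma_c&u_c&\text{near chamber}&\text{far chamber}\\\hline
D&-(p_c,\,p_c+1)&\text{has a label}&i_c=j_c=0\\
U&(p_c+2,\,p_c+3)&i_c=j_c=0&\text{has a label}
\end{array}
\]
The block has vector $\widehat u_c=u_c+2(i_c+j_c)\delta$ and weight $2(j_c-i_c)$. So we again have a word $\sigma=\sigma_1\cdots\sigma_d$, whose $D$'s carry data on one side of the wall and whose $U$'s carry data on the other.

Let $-n$ be the sum of $\sigma$. Since $\det(\delta,u_c)=\sigma_c$, we have $n=\det(-\delta,m(\omega))$. Also $n>0$: otherwise each $D$ could be assigned its own $U$, and $p_c+2>p_{c'}$ would give $m_1(\omega)>0$.

In both chambers, the letter sums of the unmarked words on blocks $c<c'$ have determinant $p_c-p_{c'}$. The passage from $e(\omega)$ to $m(\omega)$ preserves determinants, so in both chambers
\begin{align}
\wt(\omega)&=\sum_c2(j_c-i_c)+\sum_{c<c'}\big(\det(\widehat u_c,\widehat u_{c'})-p_c+p_{c'}\big)\notag\\
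&=\sum_{c<c'}\big(\det(u_c,u_{c'})-p_c+p_{c'}\big)+\sum_c\big(2(j_c-i_c)-2(i_c+j_c)\chi_c\big)\,,\label{eq: labels}
\end{align}
where $\chi_c$ is the charge of $\sigma_c$. The first sum in \eqref{eq: labels} depends only on $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm: kronecker} for $\ell<h$]
Let $\omega$ be a word of the near chamber with $m_1(\omega)\le0$, and give $\sigma$ the level pairing. Move the label of each paired $D$ to its $U$, and set aside the labels of the $n$ free steps. This produces a word $\omega'$ of the far chamber. If the entries of the free labels have sum $k$, then $m(\omega)=m(\omega')+2k\delta$. Conversely, any word $\omega'$ of the far chamber and any $n$ labels with $m_1(\omega')+2k\le0$ arise from exactly one $\omega$.

By \eqref{eq: charge} and \eqref{eq: labels}, only the free labels contribute to $\wt(\omega)-\wt(\omega')$. The generating function of their contributions is
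\[
\prod_{\chi=n-1,\,n-3,\,\dots,\,1-n}\;\sum_{i,j\ge0}q^{2(j-i)-2(i+j)\chi}z^{i+j}\,,
\]
which is \eqref{eq: central wall}. Finally,
\[
\det(\rho_{K-1}^*,m(\omega'))=(K-2)n+m_1(\omega')\ge K-2-\ell>0\,.
\]
Thus this step does for the central ray everything that Lemma~\ref{lem: crossing} and \eqref{eq: recursion} do for a cluster ray. From the far chamber we resume mutating, and we reach a last chamber because $\det(\rho_i^*,\minit)=(i-1)d-\ell$. The proof of Theorem~\ref{thm: cluster} now applies to the list $\rho_0,\dots,\rho_{K-1},-\delta,\rho_{K-1}^*,\rho_{K-2}^*,\dots$, with the free labels in place of the set $J$ at the central ray.
\end{proof}

\subsection{Both Signs of Angular Momentum}\label{subsec: conclusion}

\begin{proof}[Proof of Theorem~\ref{thm: tame}]
Fix $a,b\ge0$, and let $m=(rb-\ell,ra-h)$. Suppose first that both entries of $m$ are nonnegative. A broken line with final exponent $m$, traced backwards from $Q$, stays in the first quadrant and so is straight. By this and Lemma~\ref{lem: obstruction}, the sets $\CP(\ell,h,a,b)$ and $\BL_Q(\ell,h,a,b)$ are empty unless $\ell,h\le0$ and $a=b=0$. In that case each has one element, and both elements contribute $1$.

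Otherwise $m$ has a negative entry, and $\det(Q,m)\ne0$ because $Q$ is generic. Transposing the words and reflecting the broken lines in the diagonal preserves all weights, so we may assume that $\det(Q,m)>0$. Then $m_1<0$, so $\ell>0$ and $Q$ is suitable. Theorem~\ref{thm: cluster} applies if $r=1$ or $\ell>h$, and Theorem~\ref{thm: kronecker} applies in the remaining cases.
\end{proof}

\end{document}
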